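\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lip}{{\rm Lip}}
\newcommand{\V}{{\rm V}}
\newcommand{\BV}{{\rm BV}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[A short proof of concentration for sequential systems]{A short proof of concentration for sequential dynamical systems of the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the concentration inequality of Aimino and Rousseau for compositions of interval maps with exponential loss of memory in BV. The argument is an induction on the number of variables and uses no distortion estimate. It removes their bounds on the derivatives of the maps, and extends the inequality from separately Lipschitz observables to observables which are separately of bounded variation.
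\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a sequential dynamical system, a possibly different map $T_n$ is applied at each time $n$. On the unit interval, an initial point drawn from the Lebesgue measure then generates a process $Z_n = T_n \circ \cdots \circ T_1$, which is in general not stationary. Conze and Raugi \cite{CR} developed the limit theory of such processes for piecewise expanding maps, starting from an exponential loss of memory in the space of functions of bounded variation.

A concentration inequality bounds the fluctuations of a general observable $K(Z_0, \ldots, Z_{n-1})$ in terms of its sensitivity to each variable. For a single piecewise expanding map and separately Lipschitz $K$, an exponential inequality is due to Collet, Mart\'inez and Schmitt \cite{CMS}; Collet \cite{Col} gave another proof, based on a coupling constructed in \cite{BGR}. Young towers are treated in \cite{CG} and random maps in \cite{ANV}. Aimino and Rousseau \cite{AR} established the inequality for the systems of Conze and Raugi, and theirs is the only proof we know in this setting. Following \cite{CMS, CG}, they expand each conditional expectation of $K$ over the whole past of the orbit. The terms of this expansion are then estimated in BV, which requires a distortion bound for $T_n \circ \cdots \circ T_1$ and a control of several sums over its intervals of monotonicity.

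In this paper we show that none of these estimates is needed. We measure the sensitivity of $K$ to its $j$-th variable by a total variation $v_j(K)$, in which the other variables may be chosen anew for each increment. After grouping time into blocks of a fixed length, we integrate out the oldest variable. This adds at most half of its variation to that of the next variable, and does not increase the others (Lemma \ref{lem:elim}). The theorem follows by induction. The loss of memory is used only once, for a density multiplied by a function with a single jump.

Several ingredients are classical. Removing the variables one at a time by Hoeffding's lemma is the method of bounded differences \cite{McD}. Concentration for Markov chains which contract a distance in one step is proved in \cite{Mar, DGW, DF}, and passing to blocks is a common device, see for instance \cite{Pau}. The normalized transfer operators we use appear in \cite{CR, AR}. The idea of viewing the reversed dynamics as a Markov chain which contracts the variation, and of testing it on indicators of half-lines, comes from Dedecker and Prieur \cite{DP05, DP07}; see also \cite[Section 3.2]{DMPU}. What we add is the use of the quantities $v_j$ and the recursion of Lemma \ref{lem:elim}, which we have not found in the literature.

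\medskip

{\bf Outline of the paper.} Section \ref{sec:setting} fixes the notation and the hypotheses. Section \ref{sec:main} contains the theorem and its proof. Section \ref{sec:app} gives two consequences for discontinuous observables. Appendix \ref{app:versions} deals with the choice of pointwise versions of BV functions.

\section{Sequential systems and bounded variation} \label{sec:setting}

\subsection{Maps and transfer operators}

Let $X = [0,1]$, with Lebesgue measure $m$; expectations are taken with respect to $m$. We say that $T : X \to X$ has \emph{at most $N$ branches} if $X$ can be cut into at most $N$ intervals, on the interior of each of which $T$ is $C^1$ with non-vanishing derivative. The transfer operator of $T$ is
\begin{equation} \label{eq:P}
P_T f(x) = \sum_{Ty = x} \frac{f(y)}{|T'(y)|}.
\end{equation}
It maps the density of a random point to the density of its image, and it preserves integrals. Given a sequence $(T_n)_{n \ge 1}$ of such maps, we write $T_n^k = T_k \circ \cdots \circ T_n$, with $T_{n+1}^n = {\rm Id}$, and we let $P_n^k$ be the transfer operator of $T_n^k$. The random variable $Z_n = T_1^n$ has density $h_n = P_1^n \one$.

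For $f \in L^1(m)$, let $\V(f)$ be the infimum of the total variations of the functions equal to $f$ almost everywhere, and let $\|f\|_{\BV} = \V(f) + \|f\|_1$. We use the elementary bounds
\[
\|f\|_\infty \le \|f\|_{\BV}, \qquad \V(fg) \le \V(f) \|g\|_\infty + \|f\|_\infty \V(g),
\]
and $\V(1/h) \le \delta^{-2} \V(h)$ when $h \ge \delta > 0$.

\subsection{Loss of memory and minoration} \label{sec:hyp}

The following conditions come from \cite{CR}. The first two concern a class $\mathcal{C}$ of maps, and the third a sequence $(T_n)$.

\begin{description}
\item[$\boldsymbol{(D_r)}$] The operators $P_T$, $T \in \mathcal{C}$, are uniformly bounded on BV, and there are $\rho < 1$ and $C_r > 0$ such that any product $P$ of $r$ of them satisfies $\|Pf\|_{\BV} \le \rho \|f\|_{\BV} + C_r \|f\|_1$.
\item[(Dec)] There are $A > 0$ and $0 < \theta < 1$ such that any product $P$ of $l \ge 1$ of these operators satisfies $\|Pf\|_{\BV} \le A \theta^l \|f\|_{\BV}$ for all $f \in \BV$ with $\int f \, dm = 0$.
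\item[(Min)] There is $\delta > 0$ such that $h_n \ge \delta$ almost everywhere, for all $n$.
\end{description}

For a sequence in $\mathcal{C}$, condition $(D_r)$ gives $\|h_{n+r}\|_{\BV} \le \rho \|h_n\|_{\BV} + C_r$, so that
\begin{equation} \label{eq:H}
H := \sup_{n \ge 0} \|h_n\|_{\BV} < \infty.
\end{equation}
This is our only use of $(D_r)$. Since $h_0 = \one$, we have $\delta \le 1 \le H$.

\subsection{Pointwise versions}

We shall evaluate BV functions at individual points. The next lemma, proved in Appendix \ref{app:versions}, allows this after discarding a countable set.

\begin{Lem} \label{lem:versions}
There is a set $E \subset X$ with countable complement, containing no rational number and no endpoint of a branch of any $T_n$, such that $T_n^{-1} E = E$ for all $n$ and, for every continuous $f : E \to \R$:
\begin{enumerate}
\item the functions $P_{T_n} f$ given by \eqref{eq:P} are continuous on $E$;
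\item $\sum_{i=1}^p |f(t_i) - f(t_{i-1})| \le \V(f)$ for all $t_0 < \cdots < t_p$ in $E$.
\end{enumerate}
\end{Lem}

From now on, transfer operators act on functions on $E$ by the formula \eqref{eq:P}. In particular $h_n$ is continuous on $E$, and under {\bf (Min)} it is at least $\delta$ at every point of $E$.

\section{The concentration inequality} \label{sec:main}

For a real function $K$ on $X^n$, put
\[
\Delta_j K(s,t) = \sup \left\{ |K(x) - K(x')| \, : \, x_j = s, \ x'_j = t, \ x_i = x'_i \text{ for } i \ne j \right\}
\]
and
\[
v_j(K) = \sup_{p \ge 1} \ \sup_{t_0 < \cdots < t_p} \ \sum_{i=1}^p \Delta_j K(t_{i-1}, t_i).
\]
The same definitions apply on $E^n$, with all points taken in $E$. We say that $K$ is \emph{separately of bounded variation} if it is Borel and all the $v_j(K)$ are finite. Changing the $j$-th variable changes $K$ by at most $v_j(K)$, so such a function is bounded.

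The function $K$ is \emph{separately Lipschitz} if $\Delta_j K(s,t) \le \lip_j(K) |s-t|$ for some constants $\lip_j(K)$. It is then continuous, and
\begin{equation} \label{eq:lip}
v_j(K) \le \lip_j(K).
\end{equation}

\medskip

\noindent {\bf Assumptions.} The maps $T_n$ belong to a class $\mathcal{C}$ of maps with at most $N$ branches which satisfies $(D_r)$ and {\bf (Dec)}, and the sequence $(T_n)$ satisfies {\bf (Min)}. We fix an integer $\ell \ge 1$ such that
\begin{equation} \label{eq:ell}
8 A H^2 \theta^\ell \le \delta^2.
\end{equation}

\begin{The} \label{th:main}
Let $C = 2 \ell N^{2\ell}$. For all $n \ge 1$ and all $K : X^n \to \R$ separately of bounded variation,
\[
\E \left( e^{K(Z_0, \ldots, Z_{n-1}) - \E K(Z_0, \ldots, Z_{n-1})} \right) \le e^{C \sum_{j=0}^{n-1} v_j(K)^2}.
\]
In particular, if $K$ is separately Lipschitz, the left-hand side is at most $e^{C \sum_{j} \lip_j(K)^2}$.
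\end{The}

The last assertion follows from the first by \eqref{eq:lip}. It is the main theorem of \cite{AR}, where the maps are also required to be piecewise $C^2$, with uniform bounds $|T'| \ge \lambda > 1$ and $|T''| \le M$.

We observe the orbit every $\ell$ steps. Set $Y_k = Z_{k\ell}$ and $S_k = T_{k\ell+1}^{(k+1)\ell}$, so that $Y_{k+1} = S_k(Y_k)$. Almost surely, all the $Y_k$ lie in $E$.

\begin{Pro} \label{pro:blocks}
If $F : E^{q+1} \to \R$ is separately of bounded variation, then
\[
\log \E \, e^{F(Y_0, \ldots, Y_q)} \le \E F(Y_0, \ldots, Y_q) + \frac12 \sum_{k=0}^q v_k(F)^2.
\]
\end{Pro}

\begin{proof}[Proof of Theorem \ref{th:main}]
Adding variables on which $K$ does not depend, we may assume that $n = (q+1)\ell$. For $0 \le k \le q$ and $0 \le i < \ell$, let $U_{k,i} = T_{k\ell+1}^{k\ell+i}$. Define $F(y_0, \ldots, y_q)$ by substituting $x_{k\ell+i} = U_{k,i}(y_k)$ in $K$. Then $F(Y_0, \ldots, Y_q) = K(Z_0, \ldots, Z_{n-1})$ and, changing one variable of $K$ at a time,
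\[
\Delta_k F(s,t) \le \sum_{i=0}^{\ell-1} \Delta_{k\ell+i} K(U_{k,i} s, U_{k,i} t).
\]
As $U_{k,i}$ has at most $N^\ell$ branches, it maps an increasing sequence in $E$ to a succession of at most $N^\ell$ monotone runs. In the sum of $\Delta_{k\ell+i} K$ along this image, each run contributes at most $v_{k\ell+i}(K)$, and so does each step joining two runs. Hence
\[
v_k(F)^2 \le \left( 2 N^\ell \sum_{i=0}^{\ell-1} v_{k\ell+i}(K) \right)^2 \le 4 \ell N^{2\ell} \sum_{i=0}^{\ell-1} v_{k\ell+i}(K)^2,
\]
and Proposition \ref{pro:blocks} gives the result.
\end{proof}

To prove the proposition, we introduce the operators
\[
Q_k g = \frac{P_{S_k}(g \, h_{k\ell})}{h_{(k+1)\ell}}.
\]
Since $Q_k \one = \one$, the number $Q_k g(x)$ is a weighted average of $g$ over the finite set $S_k^{-1}\{x\} \subset E$. For a bounded Borel function $F(y_k, \ldots, y_q)$ with $k < q$, we average out the first variable by setting
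\[
\overline{F}(y_{k+1}, \ldots, y_q) = Q_k \big[ F(\, \cdot \, , y_{k+1}, \ldots, y_q) \big] (y_{k+1}).
\]
The remaining variables keep their labels. The function $\overline{F}$ is Borel, being a finite sum over the inverse branches of $S_k$, and
\begin{equation} \label{eq:mean}
\E F(Y_k, \ldots, Y_q) = \E \overline{F}(Y_{k+1}, \ldots, Y_q).
\end{equation}
Indeed, if $g(y) = F(y, S_k y, S_{k+1} S_k y, \ldots)$, then $Q_k g(x) = \overline{F}(x, S_{k+1} x, \ldots)$, and \eqref{eq:mean} reads $\int g \, h_{k\ell} \, dm = \int P_{S_k}(g \, h_{k\ell}) \, dm$.

\begin{Lem} \label{lem:elim}
If $F(y_k, \ldots, y_q)$ is separately of bounded variation and $k < q$, then
\[
v_{k+1}(\overline{F}) \le v_{k+1}(F) + \tfrac12 v_k(F), \qquad v_j(\overline{F}) \le v_j(F) \quad \text{for } j > k+1.
\]
\end{Lem}

\begin{proof}[Proof of Proposition \ref{pro:blocks}]
Recall Hoeffding's lemma \cite{Hoe}: a random variable $\xi$ with values in an interval of length $b$ satisfies $\log \E e^{\xi} \le \E \xi + b^2/8$. We show by downward induction on $k$ that every $F(y_k, \ldots, y_q)$ separately of bounded variation, evaluated at $(Y_k, \ldots, Y_q)$, satisfies
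\begin{equation} \label{eq:ind}
\log \E e^F \le \E F + \frac14 v_k(F)^2 + \frac12 \sum_{j > k} v_j(F)^2.
\end{equation}
The case $k = 0$ implies the proposition, and the case $k = q$ follows from Hoeffding's lemma.

Let $k < q$, and write $v_j = v_j(F)$. Applied to the average which defines $\overline{F}$, Hoeffding's lemma gives $\overline{e^F} \le e^{\overline{F} + v_k^2/8}$ at every point. Using \eqref{eq:mean} for $e^F$ and for $F$, the induction hypothesis for $\overline{F}$, and Lemma \ref{lem:elim}, we get
\[
\log \E e^F \le \frac18 v_k^2 + \log \E e^{\overline{F}} \le \E F + \frac18 v_k^2 + \frac14 \left( v_{k+1} + \frac12 v_k \right)^2 + \frac12 \sum_{j > k+1} v_j^2.
\]
Since $\frac14 (v_{k+1} + \frac12 v_k)^2 \le \frac12 v_{k+1}^2 + \frac18 v_k^2$, this proves \eqref{eq:ind}.
\end{proof}

It remains to prove Lemma \ref{lem:elim}. The dynamics enters through the following estimate on the functions $\chi_c = \one_{[c,1]}$.

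\begin{Lem} \label{lem:step}
For all $k \ge 0$, all rational $c \in (0,1)$ and all $t_0 < \cdots < t_p$ in $E$,
\[
\sum_{i=1}^p |Q_k \chi_c(t_i) - Q_k \chi_c(t_{i-1})| \le \frac12.
\]
\end{Lem}

\begin{proof}
Since $c \notin E$, the function $\chi_c$ is continuous on $E$. By Lemma \ref{lem:versions}, so is $Q_k \chi_c$, and it suffices to show that $\V(Q_k \chi_c) \le 1/2$.

Let $h = h_{k\ell}$, $a = \int \chi_c h \, dm \in [0,1]$ and $f = (\chi_c - a) h$. Then $\int f \, dm = 0$ and $\|f\|_{\BV} \le \|h\|_{\BV} + \|h\|_\infty \le 2H$. By {\bf (Dec)}, $\|P_{S_k} f\|_{\BV} \le 2 A H \theta^\ell$. As $Q_k \chi_c = a + (P_{S_k} f) / h_{(k+1)\ell}$, we deduce from {\bf (Min)}, \eqref{eq:H} and \eqref{eq:ell} that
\[
\V(Q_k \chi_c) \le \left( \frac{1}{\delta} + \frac{H}{\delta^2} \right) \|P_{S_k} f\|_{\BV} \le \frac{4 A H^2 \theta^\ell}{\delta^2} \le \frac12. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:elim}]
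The weights in the average $\overline{F}$ depend only on $y_{k+1}$. Hence $\Delta_j \overline{F} \le \Delta_j F$ for $j > k+1$, which gives the second inequality.

For the first, write $Q = Q_k$ and fix $t_0 < \cdots < t_p$ in $E$. List all the preimages of these points under $S_k$ as $u_0 < \cdots < u_s$, and pick rationals $c_\alpha \in (u_{\alpha-1}, u_\alpha)$. At the points $u_0, \ldots, u_s$, any function $g$ agrees with
\[
g(u_0) + \sum_{\alpha=1}^s \big( g(u_\alpha) - g(u_{\alpha-1}) \big) \chi_{c_\alpha}.
\]
The numbers $Qg(t_i)$ involve no other values of $g$, and $Q \one = \one$. Therefore
\begin{equation} \label{eq:abel}
Qg(t_i) - Qg(t_{i-1}) = \sum_{\alpha=1}^s \big( g(u_\alpha) - g(u_{\alpha-1}) \big) w_{\alpha,i},
\end{equation}
where $w_{\alpha,i} = Q\chi_{c_\alpha}(t_i) - Q\chi_{c_\alpha}(t_{i-1})$ does not depend on $g$. By Lemma \ref{lem:step}, $\sum_i |w_{\alpha,i}| \le 1/2$ for each $\alpha$.

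Now let $z = (y_{k+2}, \ldots, y_q)$ and $g_i = F(\, \cdot \, , t_i, z)$. We have
\[
\overline{F}(t_i, z) - \overline{F}(t_{i-1}, z) = Q(g_i - g_{i-1})(t_{i-1}) + \big( Qg_i(t_i) - Qg_i(t_{i-1}) \big).
\]
The first term is an average of numbers bounded in absolute value by $\Delta_{k+1} F(t_{i-1}, t_i)$. We apply \eqref{eq:abel} to the second term and take the supremum over $z$:
\[
\Delta_{k+1} \overline{F}(t_{i-1}, t_i) \le \Delta_{k+1} F(t_{i-1}, t_i) + \sum_{\alpha=1}^s \Delta_k F(u_{\alpha-1}, u_\alpha) \, |w_{\alpha,i}|.
\]
The sum over $i$ of the right-hand side is at most $v_{k+1}(F) + \frac12 v_k(F)$, as required.
\end{proof}

This completes the proof of Theorem \ref{th:main}. The last step explains the definition of $v_j$: the function $g_i$ changes with $i$, so the supremum over the other variables has to be taken separately for each increment.

\section{Applications} \label{sec:app}

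We keep the assumptions and the constant $C$ of Theorem \ref{th:main}. Applying it to $\tau K$, using Markov's inequality and optimizing over $\tau > 0$, we obtain for all $t > 0$
\begin{equation} \label{eq:tail}
m \big( K(Z_0, \ldots, Z_{n-1}) - \E K(Z_0, \ldots, Z_{n-1}) > t \big) \le \exp \left( - \frac{t^2}{4C \sum_j v_j(K)^2} \right).
\end{equation}
Here are two cases in which $K$ need not be continuous.

\subsection{Ergodic sums of BV observables}

Let $f_0, \ldots, f_{n-1} \in \BV$. Since each $Z_j$ has a density, we may choose versions of the $f_j$ with total variation $\V(f_j)$. The function $K = \sum_j f_j(x_j)$ then has $v_j(K) = \V(f_j)$, and \eqref{eq:tail} becomes
\[
m \left( \sum_{j=0}^{n-1} \big[ f_j(Z_j) - \E f_j(Z_j) \big] > t \right) \le \exp \left( - \frac{t^2}{4C \sum_j \V(f_j)^2} \right).
\]
In \cite[Section 5]{AR}, ergodic sums of a BV observable are handled by a separate martingale argument, which does not require a bound on the number of branches.

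\subsection{Functions of the itinerary}

For each $j$, partition $X$ into at most $d$ intervals, and let $a_j(x) \in \{1, \ldots, d\}$ be the label of the interval containing $x$. No Markov property is required of these partitions.

\begin{Cor}
Suppose that $\Phi : \{1, \ldots, d\}^n \to \R$ changes by at most $b_j$ when only its $j$-th argument is changed. Then $W = \Phi(a_0(Z_0), \ldots, a_{n-1}(Z_{n-1}))$ satisfies, for all $t > 0$,
\[
m(W - \E W > t) \le \exp \left( - \frac{t^2}{4C d^2 \sum_j b_j^2} \right).
\]
\end{Cor}

\begin{proof}
Along an increasing sequence, $a_j$ changes its value fewer than $d$ times. Thus $K(x) = \Phi(a_0(x_0), \ldots, a_{n-1}(x_{n-1}))$ has $v_j(K) \le d \, b_j$, and \eqref{eq:tail} applies.
\end{proof}

For example, the assumptions hold for the maps $T_n(x) = \beta_n x \bmod 1$ when all the $\beta_n$ lie in a small enough neighborhood of some $\beta_\star > 1$; see \cite{CR} and \cite[Section 2]{AR}. The digits $\lfloor \beta_{j+1} Z_j \rfloor$ therefore satisfy McDiarmid's inequality, up to the value of the constant.

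\appendix

\section{Proof of the lemma on pointwise versions} \label{app:versions}

Let $B$ consist of the rationals of $X$ and the endpoints of the intervals $I$ and $T_n(I)$, where $n \ge 1$ and $I$ runs over the open intervals on which the branches of $T_n$ are defined. The maps $T_n$ are finite-to-one, so the smallest set which contains $B$ and is stable under images and preimages by all the $T_n$ is countable. Let $E$ be its complement in $X$. Then $T_n^{-1} E = E$ for all $n$.

Let $f : E \to \R$ be continuous. On $E$, the function $P_{T_n} f$ is the sum over $I$ of the functions equal to $(f/|T_n'|) \circ (T_n|_I)^{-1}$ on $E \cap T_n(I)$ and to $0$ elsewhere. Each of them is continuous, because $E \cap T_n(I)$ is both open and closed in $E$. This proves (1).

If $\tilde{f} : X \to \R$ equals $f$ almost everywhere, the points of $E$ at which $\tilde{f} = f$ are dense in $X$. Approximating $t_0, \ldots, t_p$ by such points and using the continuity of $f$, we see that $\sum_i |f(t_i) - f(t_{i-1})|$ is at most the total variation of $\tilde{f}$. Taking the infimum over $\tilde{f}$ proves (2). \qed

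\end{document}
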